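\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
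\newtheorem{remark}[theorem]{Remark}

\title[Best approximation in every intrinsic volume metric]{Best approximation of convex bodies by polytopes\\ in every intrinsic volume metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every convex body in $\R^n$ and every $j\in\{1,\dots,n\}$, we prove an asymptotic formula for the best approximation by polytopes with $N$ vertices or $N$ facets in the $j$th intrinsic volume metric. No smoothness is assumed. The polytopes may be arbitrarily positioned, inscribed (vertices) or circumscribed (facets). We deduce that, relative to its $j$th intrinsic volume, the ball is asymptotically the hardest body to approximate, and that for $j<n$ it is the only such body. For inscribed polytopes, the constant in the formula is evaluated up to a factor $1+O(\frac{\ln n}{n})$.
\end{abstract}

\maketitle

\section{Introduction and main results}

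Let $n\geq2$, $j\in[n]=\{1,\dots,n\}$ and $m=n-j$. By \emph{Crofton's formula}, the intrinsic volume $V_j(K)$ of a convex body $K$ in $\R^n$ is the measure of the set of $m$-dimensional flats that meet $K$. Here the measure is the suitably normalized motion invariant measure $\mu$ on the affine Grassmannian $\Aff(n,m)$. Besau and Hoehner \cite{BH} defined the \emph{$j$th intrinsic volume metric} by averaging the volume of the symmetric difference of the $j$-dimensional projections of two bodies. In terms of flats, their definition reads
\begin{equation}\label{metric}
\delta_j(K,L)=\mu\{E\in\Aff(n,m): E\text{ meets exactly one of }K\text{ and }L\}.
\end{equation}
Thus $\delta_n$ is the symmetric difference metric, and $\delta_j(K,L)=V_j(L)-V_j(K)$ whenever $K\subset L$.

We consider four classes of polytopes $P$:
\begin{itemize}
\item the \emph{vertex classes}, where $P$ has at most $N$ vertices and is either inscribed ($P\subset K$) or arbitrarily positioned;
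\item the \emph{facet classes}, where $P$ has at most $N$ facets and is either circumscribed ($P\supset K$) or arbitrarily positioned.
\end{itemize}
For a given class, the central quantity of asymptotic best approximation is
\begin{equation}\label{limit}
A_j(K):=\lim_{N\to\infty}N^{\frac{2}{n-1}}\inf_P\delta_j(K,P).
\end{equation}

For smooth bodies, this limit is understood at the two ends of the scale. Gruber \cite{Gruber} found it for the volume, Glasauer and Gruber \cite{GG} for the mean width, and Ludwig \cite{Ludwig} for arbitrarily positioned polytopes in both cases. B\"or\"oczky \cite{Bor} removed the assumption of positive curvature. The recent work of Gorodzha, Hoehner and Kur \cite{GHK} determines how Ludwig's constant for the volume and the vertex class grows with $n$.

Much less is known for $1<j<n$. The only asymptotic formula for general smooth bodies that we know of is due to B\"or\"oczky and Csik\'os \cite{BC}; it concerns the surface area of circumscribed polytopes. Reitzner \cite{Reitzner} treated random inscribed polytopes. For the unit ball $B_n$, two-sided estimates in the inscribed and circumscribed classes are given in \cite{BHK}, and the main theorem of \cite{BH} states that for arbitrarily positioned polytopes with at most $N$ vertices,
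\begin{equation}\label{BHbound}
\limsup_{N\to\infty}N^{\frac2{n-1}}\inf_P\delta_j(B_n,P)\leq\left(2+O\left(\tfrac{\ln n}{n}\right)\right)\frac jn\,V_j(B_n).
\end{equation}
For the volume, estimates for the ball carry over to all bodies by the affine isoperimetric inequality, or by Macbeath's theorem \cite{Macbeath} in the inscribed case. This leads to the following question.
\begin{quote}
\emph{Does the limit \eqref{limit} exist for every intrinsic volume and every convex body, and is the ball always the worst case?}
\end{quote}
We show that both answers are positive. The limit is a curvature integral, and its integrand is given by an extremal problem on a paraboloid in $\R^d\times\R$, where $d:=n-1$.

\begin{definition}\label{cell}
A \emph{configuration} is a nonempty set $X\subset\R^d\times\R$ that is finite or \emph{periodic}, that is, a finite union of orbits of a lattice of translations of $\R^d$. We call $y$ the \emph{position} and $s$ the \emph{height} of a point $(y,s)\in X$. Let $Q$ be a positive definite matrix and $q(y)=\frac12\langle Qy,y\rangle$. For $y\in\R^d$ and a linear subspace $\Lambda\subset\R^d$, set
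\[
w_X(y,\Lambda):=\inf\Big\{\sum_i\lambda_i\big(s_i+q(y_i-y)\big):\ (y_i,s_i)\in X,\ \sum_i\lambda_iy_i\in y+\Lambda\Big\},
\]
where $(\lambda_i)$ runs over finite convex weights. For periodic $X$ and a nonzero finite measure $\eta$ on $\Gr(d,m)$, let $\dens(X)$ be the number of points per unit volume, and let
\[
\err(X):=\int_{\Gr(d,m)}\mean_y|w_X(y,\Lambda)|\,\dint\eta(\Lambda),\qquad
\Psi(Q,\eta):=\inf_X\ \dens(X)^{2/d}\err(X).
\]
Here $\mean_y$ is the average over a period. In the inscribed case, the infimum is restricted to configurations with nonnegative heights. Finally, with $\nu$ the Haar probability measure on $\Gr(d,m)$, put
\[
\Psi_j(Q):=\Psi\big(Q,\det(Q|_\Lambda)\,\dint\nu(\Lambda)\big),
\]
where $Q|_\Lambda$ is the restriction of the quadratic form to $\Lambda$. If $\det Q=0$, put $\Psi_j(Q):=0$.
\end{definition}

If each $(y_i,s_i)$ is placed at height $s_i$ above the graph of $q$, then $w_X(y,\Lambda)$ is the amount by which the tangent flat over $y+\Lambda$ must be raised to touch the convex hull. The function $\Psi_j$ is continuous, depends only on the eigenvalues of $Q$, and is positive when $\det Q>0$.

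Let $Q_x$ denote the generalized second fundamental form of $K$, which exists at almost every $x\in\partial K$. Set $\omega_n=n\vol_n(B_n)$ and $c_{n,j}=jV_j(B_n)/\omega_n$.

\begin{theorem}\label{main}
For every convex body $K$ in $\R^n$, every $j\in[n]$ and each of the four classes, the limit $A_j(K)$ exists and is finite. For the vertex classes,
\begin{equation}\label{formula}
A_j(K)=c_{n,j}\left(\int_{\partial K}\Psi_j(Q_x)^{\frac{n-1}{n+1}}\,\dint\cH^{n-1}(x)\right)^{\frac{n+1}{n-1}}.
\end{equation}
For the facet classes, $A_j(K)$ is given by a weighted form of this integral over the boundary of the polar body, described in Section \ref{facets}.
\end{theorem}

\begin{theorem}\label{worst}
For every convex body $K$ in $\R^n$, every $j\in[n]$ and each of the four classes,
\[
\frac{A_j(K)}{V_j(K)}\leq\frac{A_j(B_n)}{V_j(B_n)}.
\]
Equality holds if and only if $K$ is a ball when $j<n$, and an ellipsoid when $j=n$.
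\end{theorem}

\begin{remark}
By Theorem \ref{worst}, the estimate \eqref{BHbound} holds with the same constant for every convex body $K$ in place of $B_n$. The same is true of any future improvement of \eqref{BHbound}.
\end{remark}

Like the classical constants, $\Psi_j$ is not known in closed form. For inscribed polytopes, however, it can be located precisely. Let $\kappa(x)=\det Q_x$, let $H_k(x)$ be the $k$th normalized elementary symmetric function of the principal curvatures, and set
\[
\Omega_j(K):=c_{n,j}\left(\int_{\partial K}\kappa^{\frac1{n+1}}H_{n-j}^{\frac{n-1}{n+1}}\,\dint\cH^{n-1}\right)^{\frac{n+1}{n-1}}.
\]
This is the integral that governs random polytopes with optimally distributed vertices \cite{Reitzner}. Let $\del_{n-1}$ and $\dv_{n-1}$ be the Delone and Dirichlet--Voronoi constants of \cite{Gruber}.

\begin{theorem}\label{explicit}
Consider inscribed polytopes with at most $N$ vertices.
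\begin{itemize}
\item[(i)] For every convex body $K$ in $\R^n$ and every $j\in[n]$,
\[
\tfrac12\dv_{n-1}\Omega_j(K)\leq A_j(K)\leq\tfrac12\del_{n-1}\Omega_j(K).
\]
Hence $A_j(K)=\left(1+O\left(\frac{\ln n}{n}\right)\right)\frac{n}{4\pi e}\,\Omega_j(K)$, uniformly in $K$ and $j$.
\item[(ii)] We have $A_2(B_n)=\frac{n}{2(n-1)}\dv_{n-1}\Omega_2(B_n)$. In particular, every convex body in $\R^3$ satisfies $A_2(K)\leq\frac{5\pi}{3\sqrt3}V_2(K)$, with equality only for balls.
\item[(iii)] In $\R^3$, the ratio $A_2(K)/\Omega_2(K)$ is not constant on the smooth bodies of positive curvature.
\end{itemize}
\end{theorem}

\begin{remark}
For $j=1$ and $j=n$, the Grassmannian $\Gr(d,m)$ is a point, and \eqref{formula} is a dimensional constant times $\Omega_j(K)$. For inscribed polytopes these are the formulas of \cite{GG,Gruber}, here without smoothness assumptions; compare the conjecture recorded in \cite[Sec.~3]{PSW}. Part (iii) shows that this product form fails in between. A best polytope can exploit the directions of principal curvature.
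\end{remark}

Macbeath's theorem, and a theorem of Schneider \cite{Schneider67} on the mean width of circumscribed polytopes, hold for each fixed $N$. For arbitrarily positioned polytopes and $j=n$, the cube shows that no such statement holds for all $N$ \cite{GHK}. We leave the following open.

\begin{question}
For $1<j<n$ and fixed $N$, does the ball minimize the ratio $\max_P V_j(P)/V_j(K)$, where $P\subset K$ has at most $N$ vertices?
\end{question}

\subsection{Background and notation}

We refer to \cite{SchneiderBook} for convex geometry. A boundary point of $K$ is \emph{normal} if $\partial K$ is twice differentiable there in the sense of Aleksandrov, and $\cH^d$-almost every boundary point is normal. We write $\partial_+K$ for the set of normal points with $\kappa>0$. At such a point, $u_x$ is the outer unit normal and $T_x=u_x^\perp$. The tangent hyperplane at $x\in\partial_+K$ meets $K$ only in $x$.

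The origin $o$ is always an interior point of $K$. We write $h_K$ for the support function, $\|\cdot\|_K$ for the gauge, and $h(x)=\langle x,u_x\rangle$. The number of vertices of $P$ is $f_0(P)$, the total mass of a measure $\eta$ is $|\eta|$, and $B(z,r)$ is a closed ball.

A \emph{weight} is a continuous function $\varphi$ on $\Aff(n,m)$ lying between two positive constants. We define $\delta^\varphi_j$ as in \eqref{metric}, with $\varphi\mu$ in place of $\mu$. Weights are needed to pass from vertices to facets.

\subsection{Overview}

Section \ref{sec-cell} shows that no finite configuration beats the periodic ones on a large cube. Section \ref{sec-lemmas} describes the flats near a normal point and constructs economical nets on the degenerate part of the boundary. Theorem \ref{main} is proved in Section \ref{sec-main}, and Theorems \ref{worst} and \ref{explicit} in Section \ref{sec-rest}. The computations for $j=2$ are in Appendix \ref{app}.

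Several of the tools are classical. The reduction to a paraboloid follows \cite{Gruber,Ludwig,BC}. The lower bound uses the blow-up method of Fonseca and M\"uller \cite{FM} and De Giorgi's choice of a good boundary layer. The nets refine those of Dudley \cite{Dudley} and Bronshtein and Ivanov \cite{BI}. Measures on supporting flats were studied by Weil \cite{Weil}. The averaging over rotations is in the spirit of \cite{Schneider67}, and the combination of H\"older's inequality with the Blaschke--Santal\'o inequality is standard for affine surface areas \cite{Lutwak}.

\section{Properties of the periodic problem}\label{sec-cell}

Let $g_X$ be the convex function whose epigraph is the convex hull of the upward rays issuing from the points $(y_i,q(y_i)+s_i)$, where $(y_i,s_i)\in X$. Expanding $q$ around $y$ gives
\begin{equation}\label{touch}
w_X(y,\Lambda)=\inf_{\zeta\in\Lambda}\big(g_X(y+\zeta)-q(y)-\langle Qy,\zeta\rangle\big).
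\end{equation}
Put $v_X(y):=w_X(y,\R^d)=\min_i\big(s_i+q(y_i-y)\big)$. Then $q(y)-v_X(y)$ is the Legendre transform of $g_X$ at $Qy$. Adding points to $X$ decreases $w_X$, and
\begin{equation}\label{order}
v_X\leq w_X(\cdot,\Lambda)\leq w_X(\cdot,\{0\}),\qquad w_X(y_i,\Lambda)\leq s_i .
\end{equation}
For periodic $X$, all these functions are bounded. The map $(y,s)\mapsto(ty,t^2s)$ multiplies the density by $t^{-d}$ and the error by $t^2$. Hence
\begin{equation}\label{Phi}
\Phi(Q,\eta):=\inf_X\big(\dens(X)+\err(X)\big)=\inf_{\rho>0}\big(\rho+\Psi(Q,\eta)\rho^{-2/d}\big)=\gamma_d\,\Psi(Q,\eta)^{\frac d{d+2}},
\end{equation}
where $\gamma_d>0$ depends only on $d$.

\subsection{Two local estimates}

In this subsection $Q=I$. For $\zeta\in\Lambda^\perp$, the quantity $w_X(y+\zeta,\Lambda)+\frac12|\zeta|^2$ is the infimum of $\sum\lambda_i(s_i+\frac12|y_i-y|^2)$ under the condition that $\sum\lambda_i(y_i-y)$ projects to $\zeta$ in $\Lambda^\perp$. This is a closed convex function of $\zeta$, and its Legendre transform is $\xi\mapsto\frac12|\xi|^2-v_X(y+\xi)$. Therefore
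\begin{equation}\label{dual}
\begin{aligned}
v_X(y)&=\inf_{\zeta\in\Lambda^\perp}\big(w_X(y+\zeta,\Lambda)+\tfrac12|\zeta|^2\big),\\
w_X(y,\Lambda)&=\sup_{\zeta\in\Lambda^\perp}\big(v_X(y+\zeta)-\tfrac12|\zeta|^2\big),
\end{aligned}
\end{equation}
where the first bracket is convex in $\zeta$ and the second is concave. For $\zeta\in\Lambda$, on the other hand, $w_X(y+\zeta,\Lambda)-\frac12|\zeta|^2$ is an infimum of affine functions of $\zeta$. It is thus finite and concave, or identically $+\infty$.

\begin{lemma}\label{large}
There is $c(d)>0$ such that $|w_X(y,\Lambda)|\geq r^2$ implies
\[
\int_{B(y,r)}\min\{|w_X(y',\Lambda)|,r^2\}\,\dint y'\geq c(d)\,r^{d+2}.
\]
\end{lemma}

\begin{proof}
Write $w=w_X(\cdot,\Lambda)$ and $\rho=r/3$. Let $\alpha\in\Lambda^\perp$ and $\beta\in\Lambda$ have length at most $\rho$. Suppose that $|w|\leq\rho^2$ at the nine points $y+a\alpha+b\beta$ with $a,b\in\{-1,1,2\}$. Concavity along $\Lambda$ gives
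\[
w(y\pm\alpha)\leq 2w(y\pm\alpha+\beta)-w(y\pm\alpha+2\beta)+|\beta|^2\leq4\rho^2,
\]
and convexity along $\Lambda^\perp$ then gives $w(y)\leq\frac92\rho^2$. Exchanging the roles of the two subspaces gives $w(y)\geq-\frac92\rho^2$. This contradicts the hypothesis, so $|w|>\rho^2$ at one of the nine points.

Now choose $\alpha$ and $\beta$ independently and uniformly from the balls of radius $\rho$ in $\Lambda^\perp$ and $\Lambda$. Each of the nine points lies in $B(y,r)$ and has a density bounded by $C(d)\rho^{-d}$. Hence $\{|w|>\rho^2\}\cap B(y,r)$ has volume at least $\rho^d/(9C(d))$.
\end{proof}

\begin{lemma}\label{local}
Suppose that $|w_X(\cdot,\Lambda_0)|\leq\ell^2$ on $B(y,10\ell)$ for one subspace $\Lambda_0$. Let $X_y$ be the set of points of $X$ with position in $B(y,5\ell)$ and height at most $\ell^2$. Then $X_y\neq\varnothing$, and $|w_X(y,\Lambda)|\leq\ell^2$ for all $\Lambda$.

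Moreover, $w_{X'}(y,\Lambda)=w_X(y,\Lambda)$ for every configuration $X'\supset X_y$ such that all points of $X'\setminus X$ have position outside $B(y,5\ell)$ and height at least $-\ell^2$.
\end{lemma}

\begin{proof}
Let $y'\in B(y,7\ell)$. The convex function $w_X(y'+\zeta,\Lambda_0)+\frac12|\zeta|^2$ on $\Lambda_0^\perp$ is at most $\ell^2$ at $\zeta=0$ and larger than $\ell^2$ when $|\zeta|=3\ell$. Its infimum is therefore attained in $|\zeta|\leq3\ell$, and \eqref{dual} gives $|v_X(y')|\leq\ell^2$.

Next, let $y'\in B(y,3\ell)$, and let $(y_i,s_i)$ attain the minimum in $v_X(y')$. Then $s_i\leq\ell^2$, and
\[
v_X(y'+z)\leq v_X(y')-\langle y_i-y',z\rangle+\tfrac12|z|^2\qquad\text{for all }z.
\]
Taking $z$ of length $2\ell$ in the direction of $y_i-y'$ yields $|y_i-y'|\leq2\ell$. Thus $(y_i,s_i)\in X_y$. A point of $X'\setminus X$ contributes at least $-\ell^2+2\ell^2\geq v_X(y')$ to the minimum at $y'$. Hence $v_{X'}=v_X$ on $B(y,3\ell)$.

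Finally, the concave function $v_X(y+\zeta)-\frac12|\zeta|^2$ is at least $-\ell^2$ at $\zeta=0$ and smaller than $-\ell^2$ when $|\zeta|=3\ell$. So for both $X$ and $X'$, the supremum in \eqref{dual} is attained in $|\zeta|\leq3\ell$, and the remaining claims follow.
\end{proof}

\subsection{The curvature density}

Let $\psi_m:=\Psi(I,\nu)$, where $\nu$ is the Haar probability measure on $\Gr(d,m)$.

\begin{lemma}\label{props}
The following statements hold.
\begin{itemize}
\item[(i)] $\Psi$ is increasing and $1$-homogeneous in $\eta$. Moreover, $\Psi(Q,\eta)=(\det Q)^{1/d}\Psi(I,\eta')$, where $\eta'$ is the image of $\eta$ under $Q^{1/2}$.
\item[(ii)] $0<\Psi(Q,\eta)\leq\psi_m(\det Q)^{1/d}|\eta|$.
\item[(iii)] Let $\eta$ have a positive continuous density with respect to $\nu$. Then $\Psi(Q,\eta)$, and $\err(X)$ for a fixed periodic $X$, depend continuously on $Q$ and on this density, in the uniform norm.
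\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and the substitution $y\mapsto Q^{1/2}y$. In (ii) we may thus assume that $Q=I$. Applying a uniformly random orthogonal map to $X$ does not change the density, and the expected error is $|\eta|$ times the error of $X$ with respect to $\nu$. This proves the upper bound.

If $\Psi(I,\eta)=0$, then by \eqref{Phi} some periodic $X$ has arbitrarily small density and error. By averaging, there are $X$, $\Lambda_0$ and $y$ such that $B(y,11)$ contains no position of $X$ and $\int_{B(y,11)}|w_X(\cdot,\Lambda_0)|<c(d)$. Lemma \ref{large} gives $|w_X(\cdot,\Lambda_0)|\leq1$ on $B(y,10)$. Then $X_y\neq\varnothing$ by Lemma \ref{local}, a contradiction.

The continuity of $\Psi$ follows from (i). For that of $\err(X)$, choose $M$ such that all heights are at least $-M$. If $Q$ is replaced by a matrix between $(1-\theta)Q$ and $(1+\theta)Q$, then $w_X+M$ changes by a factor between $1-\theta$ and $1+\theta$.
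\end{proof}

\subsection{Finite configurations on a large cube}

Let $W_t=[-t,t]^d$.

\begin{proposition}\label{cube}
Fix $Q$ and $\eta$. For $R\in\N$, let $W$ be a translate of the interior of $Q^{-1/2}W_R$, and let $X$ be a finite configuration. In the inscribed case, assume that the points of $X$ with position in $W$ have height at least $-1/R$. Then
\begin{multline*}
\#\{(y,s)\in X:y\in W,\ |s|\leq R^2\}+\int_W\int\min\{|w_X(y,\Lambda)|,R^2\}\,\dint\eta(\Lambda)\,\dint y\\
\geq\big(\Phi(Q,\eta)-o(1)\big)\vol_d(W)
\end{multline*}
as $R\to\infty$, uniformly in $X$.
\end{proposition}

\begin{proof}
After a linear substitution and a translation, $Q=I$ and $W$ is the interior of $W_R$. Constants may depend on $d$ and $\eta$. We may assume that the left-hand side is at most $\Phi(I,\eta)\vol_d(W)$. Then some $\Lambda_0$ satisfies
\[
\int_W\min\{|w_X(y,\Lambda_0)|,R^2\}\,\dint y\leq CR^d .
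\]
By Lemma \ref{large}, there is an integer $\ell$ of order $R^{d/(d+2)}$ such that $|w_X(\cdot,\Lambda_0)|\leq\ell^2$ on $W_{R-\ell}$. By \eqref{order}, all points of $X$ with position in $W_{R-\ell}$ have height at least $-\ell^2$.

We first control the negative heights. Let $(y_i,-r_i^2)$ run over the points of $X$ with position in $W_{R-\ell}$ and negative height, and put
\[
\sigma(y):=\max\Big\{0,\ \max_i\big(r_i^2-\tfrac12|y-y_i|^2\big)\Big\}.
\]
Select pairwise disjoint balls among the $B(y_i,r_i)$ greedily, in order of decreasing radius. If $\sigma(y)>0$, then $y\in B(y_k,4r_k)$ and $\sigma(y)\leq r_k^2$ for some selected $k$. Since $w_X(y_k,\Lambda_0)\leq-r_k^2$, Lemma \ref{large} gives
\[
\int\sigma\leq C\sum_{k\text{ selected}}r_k^{d+2}\leq C'R^d .
\]
Put $b=\lceil\sqrt{R\ell}\,\rceil$, so that $\ell=o(b)$ and $b=o(R)$. By averaging, there is an integer $t\in[R-2b,R-b]$ with
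\begin{equation}\label{layer}
\int_{W_{t+2\ell}\setminus W_{t-16\ell}}\sigma=o(R^d).
\end{equation}

Let $X_1$ consist of the points of $X$ with position in $W_t$ and height at most $\ell^2$. Add the points $(z,0)$, where $z\in\Z^d\cap W_R$ is not interior to $W_{t-10\ell}$. These are $o(R^d)$ in number. Let $Y$ be the $2R\Z^d$-periodic extension of the resulting set. For large $R$ and all $\Lambda$, we have the following.
\begin{itemize}
\item On $W_{t-16\ell}$, Lemma \ref{local} gives $w_Y=w_X$ and $|w_X|\leq\ell^2$.
\item On $W_{t-5\ell}$, the same lemma gives $w_Y\leq w_{X_1}=w_X$ and $|w_X|\leq\ell^2$.
\item Each point of $W_R\setminus W_{t-5\ell}$ lies in a unit cube whose vertices were added, so $w_Y\leq d/8$ there.
\item On $W_R$ we have $w_Y\geq v_Y\geq-\sigma$, and $v_Y\geq0$ on $W_R\setminus W_{t+2\ell}$.
\end{itemize}
Together with \eqref{layer}, these facts give
\[
\int_{W_R}|w_Y(y,\Lambda)|\,\dint y\leq\int_{W_R}\min\{|w_X(y,\Lambda)|,R^2\}\,\dint y+o(R^d).
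\]
Hence $(\dens(Y)+\err(Y))\vol_d(W)$ exceeds the left-hand side in the proposition by at most $o(R^d)$. In the inscribed case, we raise all heights of $Y$ by $1/R$, which increases $\err(Y)$ by at most $|\eta|/R$. The claim now follows from the definition of $\Phi$.
\end{proof}

\section{Background and lemmas}\label{sec-lemmas}

\subsection{Convergence in the intrinsic volume metric}

\begin{lemma}\label{hausdorff}
If $K_i$ are compact convex sets with $\delta_j(K_i,K)\to0$, then $K_i\to K$ in the Hausdorff metric.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $\vol_j((K_i|H)\triangle(K|H))\to0$ for almost every $H\in\Gr(n,j)$. On the convex bodies of $H$, the symmetric difference metric and the Hausdorff metric define the same topology \cite{SW}. Hence $h_{K_i}\to h_K$ on almost every $H$, and so on a dense subset of $\R^n$. By convexity, the convergence is locally uniform \cite[Thm.~10.8]{Rock}.
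\end{proof}

The proof needs only $\dim K\geq j$. It therefore also answers the open question in \cite[Sec.~2]{BH} in the affirmative.

\subsection{Flats near a normal point}

For a flat $E$ and a convex body $C$ with $o$ in its interior, let $\|E\|_C=\min_{z\in E}\|z\|_C$. Then $E$ meets $C$ if and only if $\|E\|_C\leq1$. Let
\[
\cS=\{E\in\Aff(n,m):\|E\|_K=1\}
\]
be the compact set of supporting flats of $K$. If $o\notin E$, let $\pi(E)\in\partial K$ be the point nearest to $o$ in the intersection of $K$ with the supporting flat $E/\|E\|_K$.

Since $\mu$ is $j$-homogeneous, there is a measure $\Theta$ on $\cS$ such that
\begin{equation}\label{polar}
\int F\,\dint\mu=\int_\cS\int_0^\infty F(\lambda E)\lambda^{j-1}\,\dint\lambda\,\dint\Theta(E),\qquad|\Theta|=jV_j(K).
\end{equation}
In particular, if $P\to K$, then
\begin{equation}\label{radial}
\delta_j^\varphi(K,P)=(1+o(1))\int_\cS\big|\|E\|_P-1\big|\,\varphi(E)\,\dint\Theta(E).
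\end{equation}

Fix $x\in\partial_+K$. Identify $T_x$ with $\R^d$, and write $Q=Q_x$ and $u=u_x$. We magnify the picture at $x$ by the map
\[
J_\eps(y,t)=x+\sqrt\eps\,y-\eps t\,u,\qquad y\in T_x,\ t\in\R .
\]
The \emph{profile} of a convex body $C$ is the convex function $y\mapsto\inf\{t:J_\eps(y,t)\in C\}$. As $\eps\to0$, the profile of $K$ converges to $q$ locally uniformly. For $\Lambda\in\Gr(d,m)$, set
\[
E_\eps(y,\Lambda,t)=\big\{J_\eps\big(y+\zeta,\ q(y)+\langle Qy,\zeta\rangle+t\big):\zeta\in\Lambda\big\}.
\]

\begin{lemma}\label{blowup}
Let $C_\eps$ be convex bodies that converge to $K$ as $\eps\to0$. The following statements hold uniformly in $\Lambda$ and in bounded $(y,t)$.
\begin{itemize}
\item[(i)] In the coordinates $(y,\Lambda,t)$,
\[
\dint\mu=(c+o(1))\,\eps^{1+d/2}\det(Q|_\Lambda)\,\dint y\,\dint t\,\dint\nu(\Lambda),
\]
where $c>0$ depends only on $n$ and $j$.
\item[(ii)] For small $\eps$, the flat $E_\eps(y,\Lambda,t)$ meets $C_\eps$ if and only if it meets $C_\eps-[0,\infty)u$.
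\item[(iii)] $\|E_\eps(y,\Lambda,t)\|_K=1-\eps t/h(x)+o(\eps)$, and $\pi(E_\eps(y,\Lambda,t))=x+\sqrt\eps\,y+o(\sqrt\eps)$.
\item[(iv)] If the profiles of $C_\eps$ converge locally uniformly to a finite function $g$ with $g-q$ bounded below, then $\|x+\Lambda\|_{C_\eps}=1+\eps\min_\Lambda g/h(x)+o(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
A flat that is not parallel to $u$ can be written uniquely as
\[
\{x+y_0+\zeta-(\tau+\langle a,\zeta\rangle)u:\zeta\in\Lambda\},\qquad y_0\in T_x\cap\Lambda^\perp,\ a\in\Lambda,\ \tau\in\R .
\]
The measure $\mu$ has a smooth positive density with respect to $\dint y_0\,\dint a\,\dint\tau\,\dint\nu(\Lambda)$. By invariance under translations and under orthogonal maps of $T_x$, this density depends only on $|a|$. For $E_\eps(y,\Lambda,t)$ we have $y_0=\sqrt\eps\,(y|\Lambda^\perp)$ and $a=\sqrt\eps\,(Qy|\Lambda)$, and $\tau-\eps t$ does not depend on $t$. The map $(y,t)\mapsto(y_0,a,\tau)$ is a bijection with Jacobian $\eps^{1+d/2}\det(Q|_\Lambda)$. This proves (i).

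For (ii), suppose that $z=p-\tau u\in E_\eps(y,\Lambda,t)$, with $p\in C_\eps$ and $\tau\geq0$. The flat has slope $O(\sqrt\eps)$, so $\langle z-x,u\rangle\to0$. Since $C_\eps\to K$ and the tangent hyperplane meets $K$ only in $x$, it follows that $p\to x$ and $\tau\to0$. Fix $b>0$ such that $x-bu$ is interior to $K$. Then $p-bu\in C_\eps$ for small $\eps$, and so $z\in C_\eps$. The same argument applies to a single point $J_\eps(y,t)$ in place of the flat.

For bounded $b$, we have
\begin{equation}\label{dilate}
(1+\eps b)^{-1}J_\eps(y,t)=J_\eps\big(y+o(1),\ t+bh(x)+o(1)\big).
\end{equation}
Under the hypothesis of (iv), it follows that
\[
\eps^{-1}h(x)\big(\|J_\eps(y,t)\|_{C_\eps}-1\big)\to g(y)-t
\]
locally uniformly. The functions on the left are convex, and the limit is coercive on each flat considered. Hence their minima on these flats converge, and so do their minimizers when the limit has only one. This gives (iv). Taking $C_\eps=K$ and $g=q$ gives (iii).
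\end{proof}

\begin{lemma}\label{contact}
The constant in Lemma \ref{blowup}(i) is $c_{n,j}$. For every Borel function $F\geq0$ on $\cS$,
\[
\int_{\cS\cap\pi^{-1}(\partial_+K)}F\,\dint\Theta=c_{n,j}\int_{\partial_+K}h(x)\int_{\Gr(T_x,m)}F(x+\Lambda)\det(Q_x|_\Lambda)\,\dint\nu(\Lambda)\,\dint\cH^d(x).
\]
\end{lemma}

\begin{proof}
It suffices to treat continuous $F$. Let $\Theta_F$ be the image of $F\Theta$ under $\pi$, and fix $x\in\partial_+K$. Consider the flats $E$ with
\[
|\pi(E)-x|\leq\sqrt\eps\qquad\text{and}\qquad1-\eps\leq\|E\|_K\leq1 .
\]
By \eqref{polar}, the $\mu$-integral of $F(E/\|E\|_K)$ over these flats is $(1+o(1))\,\eps\,\Theta_F(B(x,\sqrt\eps))$.

Each of these flats is parallel to a supporting hyperplane at $\pi(E)$, whose slope over $T_x$ is $O(\sqrt\eps)$. It is therefore of the form $E_\eps(y,\Lambda,t)$ with bounded $(y,t)$. By Lemma \ref{blowup}(iii), the parameter region is $\{|y|\leq1,\ 0\leq t\leq h(x)\}$, up to $o(1)$. Lemma \ref{blowup}(i) now gives
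\[
\lim_{r\to0}\frac{\Theta_F(B(x,r))}{\cH^d(\partial K\cap B(x,r))}=c\,h(x)\int F(x+\Lambda)\det(Q_x|_\Lambda)\,\dint\nu(\Lambda).
\]
This limit is finite at \emph{every} point of $\partial_+K$. By the differentiation theorem for Radon measures \cite[Thm.~2.12]{Mattila}, the restriction of $\Theta_F$ to $\partial_+K$ is absolutely continuous and has this density. Finally, $K=B_n$ and $F=1$ give $c\,\omega_n=jV_j(B_n)$.
\end{proof}

\subsection{Nets on the boundary}

Each point $z$ of the $C^1$ hypersurface $\Sigma=\partial(K+B_n)$ is uniquely of the form $z=\bar x(z)+\bar u(z)$, where $\bar u(z)$ is an outer unit normal of $K$ at $\bar x(z)\in\partial K$. Both maps are $1$-Lipschitz. The next lemma says that only $\partial_+K$ requires a number of vertices of order $\eps^{-d/2}$.

\begin{lemma}\label{net}
Let $Z\subset\Sigma$ be nonempty and compact. There are finite sets $Y_\eps\subset\bar x(Z)$ such that $\max_{p\in Y_\eps}\langle p,u\rangle\geq h_K(u)-\eps$ for all $u\in\bar u(Z)$, and
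\[
\limsup_{\eps\to0}\ \eps^{d/2}\#Y_\eps\leq C(n)\,\cH^d\big(Z\cap\bar x^{-1}(\partial_+K)\big).
\]
\end{lemma}

\begin{proof}
Set $D(z,z')=\langle\bar x(z)-\bar x(z'),\bar u(z)-\bar u(z')\rangle$. Then
\[
0\leq h_K(\bar u(z))-\langle\bar x(z'),\bar u(z)\rangle\leq D(z,z')\leq|z-z'|^2 .
\]
It therefore suffices to find few points $z'\in Z$ such that every $z\in Z$ has $D(z,z')\leq\eps$ for one of them.

Let $\Sigma_+$ be the set of points at which $\bar x$ and $\bar u$ have injective differentials. By the area formula, $\bar x(z)$ is a normal point for almost every $z\in\Sigma_+$. At such a point $\dint\bar u=Q_{\bar x}\,\dint\bar x$, so $\bar x(z)\in\partial_+K$. It is thus enough to prove the bound with $\cH^d(Z\cap\Sigma_+)$ on the right.

Fix $\theta>0$ and $R\geq1$. By the theorems of Rademacher and Egorov, there is a compact set $Z_0\subset Z\setminus\Sigma_+$ at whose points both maps are uniformly differentiable, with
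\[
\cH^d(Z\setminus Z_0)\leq\cH^d(Z\cap\Sigma_+)+\theta .
\]
The $R\sqrt\eps$-neighborhood of $Z_0$ is covered by at most $C(K)(R\sqrt\eps)^{-d}$ balls of radius $2R\sqrt\eps$ centered in $Z_0$. On each of these balls, $D(z,z')$ differs by $o(\eps)$ from a positive semidefinite quadratic form in $z-z'$ of norm at most $1$. Its rank is at most $d-1$, because one of the two differentials at the center has a kernel. So for small $\eps$, the part of $\Sigma$ in the ball splits into $C(n)R^{d-1}$ pieces on which $D\leq\eps$. We pick one point of $Z$ from each piece that contains one. This uses at most $C'(K)R^{-1}\eps^{-d/2}$ points.

From the rest of $Z$, take a maximal $\sqrt\eps$-separated set. The open balls of radius $\sqrt\eps/2$ around its points are disjoint, avoid $Z_0$, and lie in the $\sqrt\eps$-neighborhood of $Z$. Each of them meets $\Sigma$ in measure at least $c(n)\eps^{d/2}$. As $Z$ is compact, there are at most $C(n)\eps^{-d/2}(\cH^d(Z\setminus Z_0)+o(1))$ of them. It remains to take $Y_\eps$ of least cardinality and to let $R\to\infty$ and $\theta\to0$.
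\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Fix a weight $\varphi$ and one of the two vertex classes. For $x\in\partial_+K$, define a measure on $\Gr(T_x,m)$ by
\[
\dint\eta_x(\Lambda)=c_{n,j}\,\varphi(x+\Lambda)\det(Q_x|_\Lambda)\,\dint\nu(\Lambda).
\]
In Steps 1--3 we prove that
\begin{equation}\label{weighted}
\lim_{N\to\infty}N^{2/d}\inf_P\delta_j^\varphi(K,P)=A:=\left(\int_{\partial_+K}\Psi(Q_x,\eta_x)^{\frac d{d+2}}\,\dint\cH^d(x)\right)^{\frac{d+2}d}.
\end{equation}
The case $\varphi=1$ is \eqref{formula}. We replace the bound on the number of vertices by a penalty, and set
\[
\cF_\eps(P)=\eps^{-1}\delta_j^\varphi(K,P)+\eps^{d/2}f_0(P),\qquad\Phi_x=\Phi(Q_x,\eta_x).
\]
Steps 1 and 2 show that
\begin{equation}\label{penalty}
\lim_{\eps\to0}\ \inf_P\cF_\eps(P)=\int_{\partial_+K}\Phi_x\,\dint\cH^d(x).
\end{equation}
Here $P$ runs over all polytopes, or over all inscribed polytopes. Lemma \ref{net} with $Z=\Sigma$ shows that $\inf_P\cF_\eps(P)$ stays bounded.

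\subsection{Step 1: The lower bound}

Let $\eps\to0$ along a sequence, and let $\cF_\eps(P_\eps)$ be bounded. Then $P_\eps\to K$ by Lemma \ref{hausdorff}. We define a measure $\cM_\eps$ on $\R^n$ of total mass $\cF_\eps(P_\eps)$ as follows. Put mass $\eps^{d/2}$ at each vertex of $P_\eps$. Add the image under $\pi$ of $\eps^{-1}\varphi\mu$, restricted to the flats that meet exactly one of $K$ and $P_\eps$.

Fix $x\in\partial_+K$, $R\in\N$ and $S>1$. Let $X_\eps$ be the configuration of all $(y,t-q(y))$ such that $J_\eps(y,t)$ is a vertex of $P_\eps$. Let $|y|\leq S-1$ and $|t|\leq R^2$, and let $\eps$ be small. By Lemma \ref{blowup}(ii) and \eqref{touch}, the flat $E_\eps(y,\Lambda,t)$ meets $P_\eps$ if and only if $t\geq w_{X_\eps}(y,\Lambda)$. By Lemma \ref{blowup}(iii), it meets $K$ if $t>o(1)$ and misses $K$ if $t<-o(1)$, and its image under $\pi$ lies in $B(x,S\sqrt\eps)$. With Lemma \ref{blowup}(i), we obtain
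\begin{align*}
\eps^{-d/2}\cM_\eps\big(B(x,S\sqrt\eps)\big)\geq{}&\#\{(y,s)\in X_\eps:|y|\leq S-1,\ |s|\leq R^2\}\\
&+\int_{|y|\leq S-1}\int\min\{|w_{X_\eps}(y,\Lambda)|,R^2\}\,\dint\eta_x(\Lambda)\,\dint y-o(1).
\end{align*}
If $P_\eps\subset K$, then all points of $X_\eps$ with $|y|\leq S$ have height at least $-o(1)$.

Pack the ball $\{|y|\leq S-1\}$ with translates of $Q_x^{-1/2}W_R$, and apply Proposition \ref{cube} to each of them. Letting $\eps\to0$, then $S\to\infty$, and then $R\to\infty$, we get
\begin{equation}\label{density}
\liminf_{S\to\infty}\ \liminf_{\eps\to0}\frac{\cM_\eps(B(x,S\sqrt\eps))}{\vol_d(B_d)(S\sqrt\eps)^d}\geq\Phi_x .
\end{equation}

Now let $G\subset\partial_+K$ be compact. The normal $u_x$ is uniformly continuous on $G$. Projecting onto a tangent hyperplane therefore gives $\cH^d(G\cap B(z,r))\leq(1+o(1))\vol_d(B_d)r^d$ as $r\to0$, uniformly in $z\in\R^n$. By Fubini's theorem,
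\[
\int_G\frac{\cM_\eps(B(x,S\sqrt\eps))}{\vol_d(B_d)(S\sqrt\eps)^d}\,\dint\cH^d(x)\leq(1+o(1))\,\cF_\eps(P_\eps).
\]
Two applications of Fatou's lemma and \eqref{density} yield $\liminf\cF_\eps(P_\eps)\geq\int_G\Phi_x\,\dint\cH^d$. Taking the supremum over $G$ proves the lower bound in \eqref{penalty}. In particular, $A<\infty$.

\subsection{Step 2: The upper bound}

Fix $\tau\in(0,1)$, and let $\beta$ be the image of $\cH^d|_\Sigma$ under $\bar x$. By Lusin's theorem, there is a compact set $G_0\subset\partial_+K$ on which $Q_x$ is continuous, with $\beta(\partial_+K\setminus G_0)<\tau^{1+d/2}$.

\medskip\noindent\emph{Choice of patterns.}
For $x_0\in G_0$, choose a periodic configuration $X$ in $T_{x_0}$ with $\dens(X)+\err(X)<\Phi_{x_0}+\tau$. In the inscribed case, its heights are nonnegative. For $x\in G_0$ near $x_0$, let $L_x:T_{x_0}\to T_x$ be the projection along $u_{x_0}$, and set
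\[
X_x=\big\{\big(L_xy,\ s\,h(x)/h(x_0)\big):(y,s)\in X\big\}.
\]
Its error is computed with $Q_x$ and $\eta_x$. Pulling back by $L_x$ and using Lemma \ref{props}(iii), we see that $\dens(X_x)+\err(X_x)$ and $\Phi_x$ are continuous in $x$. So
\begin{equation}\label{pattern}
\dens(X_x)+\err(X_x)<\Phi_x+\tau
\end{equation}
for all $x\in G_0$ near $x_0$.

By compactness and inner regularity, there are finitely many disjoint compact sets $G_a\subset G_0$, with base points $x_a$ and configurations $X^a$, such that \eqref{pattern} holds on each $G_a$ and the union $G$ of the $G_a$ satisfies
\[
\beta(\partial_+K\setminus G)<\tau^{1+d/2}.
\]
We may assume that a neighborhood of $G_a$ in $\partial K$ is a graph over $T_{x_a}$. Let $p_a(y)$ be the point of this graph over $x_a+y$.

Choose $M$ so large that the following conditions hold:
\begin{itemize}
\item $|s|\leq Mh(x_a)$ for all heights $s$ of $X^a$;
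\item $\sup v_{X_x}<Mh(x)$ for all $x\in G$;
\item the net of Lemma \ref{net} for $Z=\Sigma$ and tolerance $M\eps$ has at most $\tau\eps^{-d/2}$ points when $\eps$ is small.
\end{itemize}
Then let $r>0$ be so small that the closed $r$-neighborhoods of the $G_a$ in $\partial K$ are disjoint and lie in these graphs.

\medskip\noindent\emph{The polytope.}
For each $a$, let $\xi_a$ be uniformly distributed in a period cell of $X^a$. Let $P_\eps$ be the convex hull of the following points:
\begin{itemize}
\item[(a)] the points $\big(1-\eps s/h(x_a)\big)\,p$, where $(y,s)\in X^a$ and $p=p_a(\sqrt\eps(y+\xi_a))$ is within distance $r$ of $G_a$;
\item[(b)] the net of Lemma \ref{net} for $Z=\{z\in\Sigma:\dist(\bar x(z),G)\geq r\}$ and tolerance $\tau\eps$;
\item[(c)] the net for $Z=\Sigma$ and tolerance $M\eps$, dilated by the factor $1-M\eps$.
\end{itemize}
In the inscribed case $P_\eps\subset K$. In both cases
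\begin{equation}\label{sandwich}
(1-C(K)M\eps)K\subset P_\eps\subset(1+M\eps)K .
\end{equation}
The points (b) and (c) number at most $C(n)\tau\eps^{-d/2}$ for small $\eps$. Since $\dens(X_x)=\langle u_x,u_{x_a}\rangle\dens(X^a)$ on $G_a$, it follows that
\begin{equation}\label{count}
\limsup_{r\to0}\ \limsup_{\eps\to0}\ \eps^{d/2}\,\E f_0(P_\eps)\leq\int_G\dens(X_x)\,\dint\cH^d(x)+C(n)\tau .
\end{equation}

\medskip\noindent\emph{The error.}
By \eqref{radial}, we have to integrate
\[
\Gamma_\eps(E):=\eps^{-1}\big|\|E\|_{P_\eps}-1\big|
\]
over $\cS$. By \eqref{sandwich}, $\Gamma_\eps\leq C(K)M$. Let $\cS_r$ be the set of flats in $\cS$ that lie in a supporting hyperplane containing a point of $K$ within distance $r$ of $G$. These sets are compact and decrease to $\cS\cap\pi^{-1}(G)$ as $r\to0$. We distinguish three kinds of flats.

\smallskip
\emph{First, let $E\in\cS\setminus\cS_r$.} For small $\eps$, the points (a) lie on the inner side of a fixed supporting hyperplane through $E$. The other points lie in $K$. Hence $\|E\|_{P_\eps}\geq1$.

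The flat $E/\|E\|_{P_\eps}$ lies in a supporting hyperplane of $P_\eps$, with unit normal $u_\eps$ say. Since $E$ meets $K$, we have $\|E\|_{P_\eps}\leq h_K(u_\eps)/h_{P_\eps}(u_\eps)$. Every limit point of $u_\eps$ is the normal of a supporting hyperplane of $K$ through $E$. So for small $\eps$, the face of $K$ with normal $u_\eps$ has distance more than $r$ from $G$. By (b), $h_{P_\eps}(u_\eps)\geq h_K(u_\eps)-\tau\eps$. Thus $\limsup_{\eps\to0}\Gamma_\eps(E)\leq C(K)\tau$ for every choice of the $\xi_a$.

\smallskip
\emph{Second, let $E\in\cS$ with $x=\pi(E)\in G_a$.} Then $E=x+\Lambda$ with $\Lambda\subset T_x$. As in Step 1, let $X_\eps$ be the configuration formed at $x$ by the points (a), (b) and (c). On bounded sets, these points look as follows.
\begin{itemize}
\item By \eqref{dilate} and the differentiability of $p_a$, the points (a) agree up to $o(1)$ with a translate $X_x+\xi_\eps$. The shift $\xi_\eps$ is uniformly distributed modulo the period lattice.
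\item The points (b) do not appear.
\item The points (c) have height at least $Mh(x)-o(1)$, which exceeds $\sup v_{X_x}$.
\end{itemize}
All points lie in $(1+M\eps)K$, whose convex profile converges to $q-Mh(x)$. So distant points do not affect $v_{X_\eps}$ on a given bounded set. We conclude that $v_{X_\eps}-v_{X_x+\xi_\eps}\to0$ locally uniformly.

Consider any sequence along which $\xi_\eps$ converges to some $\xi$ modulo the lattice. By the continuity of the Legendre transform \cite[Thms.~7.17 and 11.34]{RW}, the profile $g_{X_\eps}$ of $P_\eps$ converges locally uniformly to $g_{X_x+\xi}$. Lemma \ref{blowup}(iv) and \eqref{touch} now show that $h(x)\Gamma_\eps(E)-|w_{X_x}(-\xi_\eps,\Lambda)|\to0$, uniformly in the shifts. Hence
\[
\lim_{\eps\to0}\E\,\Gamma_\eps(x+\Lambda)=h(x)^{-1}\mean_y|w_{X_x}(y,\Lambda)| .
\]
By Lemma \ref{contact}, the integral of the right-hand side with respect to $\varphi\Theta$ over all these flats is $\int_G\err(X_x)\,\dint\cH^d(x)$.

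\smallskip
\emph{Third, the remaining flats} form the set $\cS_r\setminus\pi^{-1}(G)$, whose measure tends to $0$ as $r\to0$. For them we use $\Gamma_\eps\leq C(K)M$. Note that $M$ does not depend on $r$.

\smallskip
Since $\Gamma_\eps$ is bounded, we may pass to the upper limit under the integral. Combining the three cases with \eqref{pattern} and \eqref{count}, and letting $r\to0$, we find that
\[
\limsup_{\eps\to0}\ \inf_P\cF_\eps(P)\leq\int_G\Phi_x\,\dint\cH^d(x)+C(K,\varphi)\,\tau .
\]
As $\tau$ is arbitrary, this completes the proof of \eqref{penalty}.

\subsection{Step 3: From the penalty to a fixed number of vertices}

Let $a(N)$ be the infimum in \eqref{weighted}. It is nonincreasing in $N$. By \eqref{Phi}, statement \eqref{penalty} reads
\begin{equation}\label{legendre}
\lim_{\eps\to0}\ \min_N\big(\eps^{-1}a(N)+\eps^{d/2}N\big)=\inf_{\rho>0}\big(\rho+A\rho^{-2/d}\big).
\end{equation}
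Let $N_\eps$ attain the minimum. If $A=0$, take $\eps=N^{-2/d}$. Then $N_\eps\leq N$ for large $N$, and $a(N)\leq a(N_\eps)=o(N^{-2/d})$.

If $A>0$, the infimum on the right is attained at a unique point $\rho_*$. Taking $\eps=(\rho_*/N)^{2/d}$ in \eqref{legendre} gives $\liminf N^{2/d}a(N)\geq A$. In particular, $a(N)>0$ for all $N$, and so $N_\eps\to\infty$. With $\rho_\eps=\eps^{d/2}N_\eps$, we then have
\[
\rho_\eps+(A-o(1))\rho_\eps^{-2/d}\leq\rho_\eps+N_\eps^{2/d}a(N_\eps)\rho_\eps^{-2/d}=\rho_*+A\rho_*^{-2/d}+o(1).
\]
This forces $\rho_\eps\to\rho_*$ and $N_\eps^{2/d}a(N_\eps)\to A$. Given $\theta>0$ and a large $N$, we can therefore choose $\eps$ so that $N/(1+\theta)\leq N_\eps\leq N$. By monotonicity, $\limsup N^{2/d}a(N)\leq(1+\theta)^{2/d}A$. This proves \eqref{weighted}.

\subsection{Step 4: The facet classes}\label{facets}

For a flat $E$ with $o\notin E$, let
\[
E^*=\{\xi\in\R^n:\langle\xi,z\rangle=1\text{ for all }z\in E\}.
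\]
This is a flat of dimension $j-1=n-j'$, where $j'=n+1-j$. By the separation theorem, $\|E\|_C\|E^*\|_{C^\circ}=1$ for every convex body $C$ with $o$ in its interior. So, up to a null set, $E$ meets $C$ if and only if $E^*$ misses $C^\circ$.

Let $\mu'$ be the invariant measure on $\Aff(n,j-1)$. The map $E\mapsto E^*$ commutes with orthogonal maps and inverts the distance to $o$. It thus carries $\mu$ to $\varphi\mu'$, where $\varphi$ is a constant multiple of $\dist(o,\cdot)^{-(n+1)}$. Changing $\varphi$ away from the supporting flats of $K^\circ$, we may assume that it is a weight. Then
\[
\delta_j(K,P)=\delta_{j'}^\varphi(K^\circ,P^\circ)
\]
for all $P$ close to $K$.

By Lemma \ref{hausdorff}, nearly optimal polytopes for either side are close to $K$, respectively $K^\circ$, when $N$ is large. Facets of $P$ correspond to vertices of $P^\circ$, and $P\supset K$ if and only if $P^\circ\subset K^\circ$. Hence for the facet classes, $A_j(K)$ exists and equals the constant $A$ in \eqref{weighted} for the triple $(K^\circ,j',\varphi)$. This completes the proof of Theorem \ref{main}. \qed

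\medskip
Let $\Theta'$ be the measure \eqref{polar} for $K^\circ$ and $j'$. Since $(\lambda E)^*=\lambda^{-1}E^*$, we also see that
\begin{equation}\label{transfer}
E\mapsto E^*\text{ carries }\Theta\text{ to }\varphi\Theta',\qquad\text{and so}\qquad|\varphi\Theta'|=jV_j(K).
\end{equation}

\section{Proofs of Theorems \ref{worst} and \ref{explicit}}\label{sec-rest}

\subsection{Proof of Theorem \ref{worst}}

Place the origin at the Santal\'o point of $K$. We first bound the constant $A$ in \eqref{weighted} for a general weight. By Lemma \ref{props}(ii) and H\"older's inequality,
\begin{equation}\label{holder}
\begin{aligned}
A&\leq\psi_m\left(\int_{\partial_+K}\big(h\,|\eta_x|\big)^{\frac d{d+2}}\big(\kappa^{\frac12}h^{-\frac d2}\big)^{\frac2{d+2}}\,\dint\cH^d\right)^{\frac{d+2}d}\\
&\leq\psi_m\int_{\partial_+K}h\,|\eta_x|\,\dint\cH^d\ \left(\int_{\partial_+K}\kappa^{\frac12}h^{-\frac d2}\,\dint\cH^d\right)^{\frac2d}.
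\end{aligned}
\end{equation}
By Lemma \ref{contact}, the first integral in the last line is at most $|\varphi\Theta|$. For the second, the Cauchy--Schwarz inequality and the area formula for the Gauss map give the upper bound
\[
\left(\int_{\partial K}h\,\dint\cH^d\right)^{\frac12}\left(\int_{\mathbb S^{d}}h_K^{-n}\,\dint\cH^d\right)^{\frac12}=n\big(\vol_n(K)\vol_n(K^\circ)\big)^{\frac12}\leq\omega_n .
\]
The last step is the Blaschke--Santal\'o inequality, in which equality holds only for ellipsoids \cite[Sec.~10.5]{SchneiderBook}.

For the vertex classes, $\varphi=1$ and $|\Theta|=jV_j(K)$, so that
\begin{equation}\label{sharp}
A_j(K)\leq\psi_m\,\omega_n^{2/d}\,jV_j(K).
\end{equation}
For the facet classes, we apply the same estimates to $(K^\circ,j',\varphi)$. The volume product is unchanged, and \eqref{transfer} gives \eqref{sharp} with $\psi_{j-1}$ in place of $\psi_m$. For $K=B_n$, each $\eta_x$ is the same multiple of $\nu$, and all the inequalities are equalities. This proves the inequality of the theorem. By homogeneity, equality holds for all balls. If $j=n$, it holds for all ellipsoids by affine invariance.

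Conversely, suppose that equality holds. Since $\psi_k>0$ for all $k$, the body $K$ is an ellipsoid centered at $o$. For such an ellipsoid, $\kappa^{1/2}h^{-d/2}$ is proportional to $h$. In the vertex classes, equality in \eqref{holder} therefore means that the image of $\Theta$ under $\pi$ is proportional to the cone measure $h\,\dint\cH^d$. In the facet classes, the same holds for $\varphi\Theta'$ on $\partial K^\circ$. The map $\pi(E)\mapsto\pi(E^*)$ is linear, so it preserves cone measures up to a factor, and \eqref{transfer} leads to the same conclusion for $\Theta$.

Now
\begin{equation}\label{Hm}
\int\det(Q_x|_\Lambda)\,\dint\nu(\Lambda)=H_m(x),
\end{equation}
so by Lemma \ref{contact}, $H_m$ is constant on $\partial K$. Let $a_1\geq\dots\geq a_n$ be the semiaxes of $K$. The principal curvatures are $a_1/a_{i+1}^2$ at an end of the longest axis and $a_n/a_i^2$ at an end of the shortest, where $i\in[d]$. If $a_1>a_n$, then each of the former exceeds the corresponding one of the latter. For $m\geq1$, this contradicts the constancy of $H_m$. Hence $K$ is a ball when $j<n$. \qed

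\subsection{Proof of Theorem \ref{explicit}}

For nonnegative heights, \eqref{order} gives
\[
0\leq v_X\leq w_X(\cdot,\Lambda)\leq w_X(\cdot,\{0\}),
\]
and hence $\psi_d|\eta|\leq\Psi(I,\eta)\leq\psi_0|\eta|$. By Lemma \ref{props}(i) and \eqref{Hm},
\[
\psi_d\,\kappa^{1/d}H_m\leq\Psi_j(Q_x)\leq\psi_0\,\kappa^{1/d}H_m .
\]
Comparing \eqref{formula} for $K=B_n$ and $j\in\{1,n\}$ with the formulas of \cite{GG} and \cite{Gruber}, we find that $\psi_d=\frac12\dv_d$ and $\psi_0=\frac12\del_d$. This gives the inequalities in (i). The last claim of (i) follows from Stirling's formula and the estimates of Zador \cite{Zador} and of Mankiewicz and Sch\"utt \cite{MS},
\[
\frac d{d+2}\vol_d(B_d)^{-2/d}\leq\dv_d\leq\del_d\leq\left(1+O\left(\tfrac{\ln n}n\right)\right)\frac d{d+2}\vol_d(B_d)^{-2/d}.
\]

Part (ii) follows from \eqref{psi2} below, Theorem \ref{worst}, and the value $\dv_2=\frac5{18\sqrt3}$ \cite{Gruber}.

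For (iii), let $n=3$ and $j=2$. By Lemma \ref{props}(ii) and \eqref{psi2}, the ratio $\Psi_2/(\kappa^{1/2}H_1)$ is at most $\frac5{24\sqrt3}>0.120$, with equality on a sphere. By \eqref{rect} below, it is less than $0.119$ wherever the two principal curvatures have a sufficiently large quotient. Hence $A_2/\Omega_2$ is strictly smaller for a long ellipsoid than for a ball. \qed

\appendix

\section{The second intrinsic volume}\label{app}

Let $j=2$ and $Q=I$, and consider the inscribed case. Lowering all heights to $0$ does not increase the error, so let $X$ be periodic with all heights $0$. Write $v=v_X$ and $\Lambda=\theta^\perp$, where $\theta$ is a unit vector. We claim that
\begin{equation}\label{identity}
\mean w_X(\cdot,\theta^\perp)=\mean\big(v+\tfrac12(\partial_\theta v)^2\big).
\end{equation}
By \eqref{dual}, the function $w=w_X(\cdot,\theta^\perp)$ is obtained from $v$ separately on each line parallel to $\theta$, and $v''\leq1$ on these lines. By mollifying $v$ and multiplying it by a factor slightly less than $1$, we may assume that $v$ is smooth with $v''<1$. Then $w(t-v'(t))=v(t)-\frac12v'(t)^2$, and \eqref{identity} follows from
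\[
\big(v-\tfrac12v'^2\big)(1-v'')=v+\tfrac12v'^2+\big(\tfrac16v'^3-vv'\big)' .
\]

Since $v_X$ is half the squared distance to the positions of $X$, we have $|\nabla v_X|^2=2v_X$ almost everywhere. Averaging \eqref{identity} over $\theta$ therefore gives
\begin{equation}\label{psi2}
\psi_{d-1}=\Big(1+\frac1d\Big)\psi_d=\frac{n}{2(n-1)}\dv_{n-1}.
\end{equation}

Now let $d=2$, and let $k_1,k_2$ be the principal curvatures. For the lattice $a\Z\times b\Z$ with $ab=1$, the right-hand side of \eqref{identity} equals
\[
\tfrac1{24}\big(a^2(1+\theta_1^2)+b^2(1+\theta_2^2)\big).
\]
Let $\eta'$ be the image of $\det(Q|_\Lambda)\,\dint\nu(\Lambda)$ under $Q^{1/2}$, where $Q=\mathrm{diag}(k_1,k_2)$. Then $\int\theta_1^2\,\dint\eta'=k_2/2$ and $\int\theta_2^2\,\dint\eta'=k_1/2$. Optimizing over $a$ and using Lemma \ref{props}(i), we obtain
\begin{equation}\label{rect}
\frac{\Psi_2(Q)}{\kappa^{1/2}H_1}\leq\frac{\sqrt{(k_1+2k_2)(2k_1+k_2)}}{12(k_1+k_2)}.
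\end{equation}
As $k_1/k_2\to\infty$, the right-hand side tends to $\sqrt2/12<0.118$.

\end{document}
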